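# A necessary and sufficient Lyapunov criterion for uniform convergence to quasi-stationarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Champagnat and Villemonais gave sufficient Lyapunov conditions for an absorbed Markov chain, conditioned on survival, to converge exponentially fast and uniformly in its initial law. We give a Lyapunov condition, made of pointwise linear inequalities for the generator, that is necessary and sufficient. We deduce a complete classification of downward skip-free chains with arbitrary killing, which is explicit for birth and death chains. We also determine exactly which growth bounds on the catastrophe rate of a competitive Lotka–Volterra chain guarantee uniform convergence. The answer for two or more types differs from the answer for one type.

## 1. Introduction

### 1.1 Setting

Let $X$ be a non-explosive Markov chain on $\bar E=E\cup\{\partial\}$, where $E$ is countable and $\partial$ is absorbing. It has jump rates $q_{xy}$ for $y\ne x$ and total rates $q_x<\infty$. We always assume that $X$ is irreducible on $E$ and that its absorption time $\tau$ is a.s. finite. Write

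$$Lf(x)=\sum_{y\in\bar E\setminus\{x\}}q_{xy}\,(f(y)-f(x)),\qquad P_tf(x)=\mathbb E_x[f(X_t);\,t<\tau].$$

Let $T_y$ be the hitting time of $y$. For $D\subset E$, let $\sigma_D=\inf\{t\ge0:X_t\notin D\}\le\tau$. Fix $o\in E$ and put

$$g(x)=\mathbb P_x(T_o<\infty),\qquad g(\partial)=0 .$$

Then $Lg=0$ off $o$, and $Lg\ge-q_o g$ everywhere. Positive constants $c,C$ may change from line to line.

We study the following property.

**(U)** There are a probability $\alpha$ on $E$ and $C,\gamma>0$ such that $\|\mathbb P_\mu(X_t\in\cdot\mid t<\tau)-\alpha\|_{TV}\le Ce^{-\gamma t}$ for all $t\ge0$ and all probabilities $\mu$ on $E$.

In that case $\alpha$ is the unique quasi-stationary distribution.

### 1.2 Previous results

By [1, Theorem 2.1], which holds for general Markov processes, (U) is equivalent to the existence of a probability $\nu$ and constants $t_0,c>0$ such that, for all $x\in E$ and $t\geq 0$,

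$$\text{(A1)}\quad P_{t_0}(x,\cdot)\ge c\,P_{t_0}1(x)\,\nu,\qquad\qquad\text{(A2)}\quad \nu P_t1\ge c\,P_t1(x).$$

By [1, Proposition 2.3], (U) also implies that, for some $\theta>0$, $e^{\theta t}P_t1$ converges uniformly to a bounded function $\eta>0$ with $P_t\eta=e^{-\theta t}\eta$. We use both results.

Conditions (A1) and (A2) concern the semigroup and are hard to check. The known conditions on the generator are only sufficient.

* The main theorem of [2] assumes $\mu(LV)-\mu(V)\mu(L1_E)\le A-B\mu(W)$ for every probability $\mu$. Here $V\geq0$ is bounded, $LV$ is bounded above, and $W$ has finite sublevel sets.
* The later criterion [3], valid on general state spaces, uses two functions with $-L\varphi\le C1_K$ and $LV+cV^{1+\varepsilon}\varphi^{-\varepsilon}\le C\varphi$, together with hypotheses on survival probabilities and return times. It gives (U) for competitive and weakly cooperative Lotka–Volterra chains without catastrophes.
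* The criteria of [4, 5, 6] address a weaker property, in which the constant $C$ depends on $\mu$. Velleret [6] showed that uniformity can really fail for birth and death chains with catastrophes.

In dimension one, (U) is known to be equivalent to coming down from infinity when the killing is bounded. This was proved for birth and death chains without catastrophes in [7], for bounded catastrophe rates in [1], and for downward skip-free chains with bounded killing by Fang and Mao [8].

For unbounded killing, [2] gives sufficient conditions. In the logistic and Lotka–Volterra models they require the catastrophe rate to be monotone in the population size up to a sublinear error.

### 1.3 New results

**Theorem 1.** *Property* (U) *holds if and only if there are a finite nonempty $K\subset E$, constants $\theta\ge0$, $\delta>0$, $R\ge1$, and a function $\varphi:E\to(0,1]$, extended by $\varphi(\partial)=0$, such that $L\varphi\ge-\theta\varphi$ on $E$ and the following holds. Put*

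$$D_n=\{x\in E\setminus K:\varphi(x)\le e^{-n}\},\qquad\lambda_n=\theta+\delta(n+1).$$

*For each integer $n\ge0$ and each $h\in\{1,\varphi\}$, there is a function $F$ with*

$$h\le F\le R^{n+1}h\ \text{ on }\bar E,\qquad LF\le-\lambda_nF\ \text{ on }D_n.\tag{L}$$

Here $1$ is the constant function on $\bar E$. To my knowledge, this is the first characterisation of (U) by inequalities for the generator. Its scope is strictly larger than that of [2], even for logistic chains (Section 4.3). Section 2.3 gives a version for general state spaces.

The sequence of functions in (L) can often be built from a single function.

**Theorem 2.** *Let $H:\bar E\to[1,\infty)$ have finite sublevel sets. On $E$ put*

$$Z=\log(H/g),\qquad\rho(x)=1+\frac{LH(x)}{q_xH(x)}.$$

*Let $c>0$, and let $\Theta:[0,\infty)\to(0,\infty)$ be nondecreasing with $\int_0^\infty dz/\Theta(z)<\infty$. If, outside a finite set,*

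$$q_x(1-\rho(x))\ge cZ(x)\quad\text{and}\quad q_x\log(1/\rho(x))\ge\Theta(Z(x)),\tag{1}$$

*then* (U) *holds. In particular,* (U) *holds if $LH\le-\Theta(Z)H$ outside a finite set.*

Only a lower bound on $g$ is needed to check (1). The power nonlinearity of [3] corresponds to $\Theta(z)=e^{\varepsilon z}$, whereas $\Theta(z)=(1+z)^{1+\varepsilon}$ is allowed here.

For finite $B\subset E$, let $M_B$ be the matrix indexed by $B$ with diagonal entries $q_x$ and off-diagonal entries $-q_{xy}$. Let $\Lambda(B)>0$ be the least real part of its eigenvalues. By Perron–Frobenius, $\Lambda(B)$ is itself an eigenvalue. For general $D\subset E$, let $\Lambda(D)$ be the infimum of $\Lambda(B)$ over finite $B\subset D$, with $\Lambda(\emptyset)=\infty$. Finally, put

$$G(x,y)=\mathbb E_x\int_0^{T_o\wedge\tau}1_{X_t=y}\,dt,\qquad\Gamma=\sum_{x\in E\setminus\{o\}}G(x,x).$$

**Theorem 3.**

(a) *If $\Gamma<\infty$, then* (U) *is equivalent to*

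$$\inf_{u>0}\ u^{-1}\Lambda(\{x\in E:g(x)\le e^{-u}\})>0.\tag{S}$$

(b) *Let $E=\mathbb N=\{1,2,\dots\}$, $o=1$, and $q_{xy}=0$ for $1\le y<x-1$. Upward jumps and killing are arbitrary. Then* (U) *holds if and only if $\Gamma<\infty$ and* (S) *holds.*

**Corollary 4.** *Consider a birth and death chain on $\mathbb N$ with birth rates $b_k>0$, death rates $d_k>0$ and catastrophe rates $a_k\ge0$. A death at $o=1$ leads to $\partial$. Let $\pi_1=1$ and $\pi_{k+1}d_{k+1}=\pi_kb_k$. For $k\ge2$ put*

$$m_k=\pi_kg(k)^2,\qquad s_k=\frac1{\pi_kd_k\,g(k)g(k-1)}.$$

*Then* (U) *holds if and only if*

$$\sum_{k\ge2}m_k\sum_{j=2}^ks_j<\infty\quad\text{and}\quad\sup_{2\le n\le k}\Big(\log\frac1{g(n)}\Big)\Big(\sum_{j=n}^ks_j\Big)\Big(\sum_{j\ge k}m_j\Big)<\infty.\tag{2}$$

*If $\limsup b_k/d_k<1$, this reduces to*

$$\sum_k\frac1{a_k+d_k}<\infty\quad\text{and}\quad\sum_{k\le n}\log\Big(1+\frac{a_k}{d_k}\Big)=O(a_n+d_n).\tag{3}$$

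*For the logistic chain, where $b_k\asymp k$ and $d_k\asymp k^2$, it reduces to*

$$\sum_{k\le n}\log(1+a_k)=O(n^2+a_n).\tag{4}$$

Now let $E=\mathbb N^r$ and $|x|=\sum_i x_i$. Suppose that the jumps within $E$ have the form $x\to x\pm e_i$. Let $b(x)$ and $d(x)$ be the total upward and downward rates within $E$, and let $a(x)=q_{x\partial}$.

The *Lotka–Volterra chain* is the following special case. Type $i$ has birth rate $\beta_ix_i$ and death rate $x_i\big(\mu_i+\sum_jc_{ij}(x_j-1_{j=i})\big)$, where $\beta_i,\mu_i,c_{ii}>0$ and $c_{ij}\ge0$. The chain is absorbed when a type dies out, and also by catastrophes at rate $\chi(x)$.

**Theorem 5.** *Let $A,\kappa:\mathbb N\to[0,\infty)$ be nondecreasing, and consider the condition*

$$A(n)=O(n)\quad\text{and}\quad\sum_{n\ge2}\frac{A(n)}{n^2\log n}<\infty.\tag{T}$$

(a) *Suppose that, for all large $n=|x|$,*

$$d(x)\ge cn^2,\qquad\kappa(n)\le a(x)\le e^{A(n)}\big(d(x)+\kappa(n)\big).$$

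*Then* (U) *holds in each of the following cases:*

* (i) *$b(x)=O(|x|)$ and* (T) *holds;*
* (ii) *$b(x)\le\omega\,d(x)$ for large $|x|$ and some $\omega\in(0,1)$, and $\sum A(n)/n^2<\infty$.*

(b) *The Lotka–Volterra chain satisfies* (U) *for every catastrophe rate with $0\le\chi(x)\le e^{A(|x|)}$ if and only if*

* *$A(n)=O(n)$, when $r=1$;*
* (T) *holds, when $r\ge2$.*

For example, when $r\ge2$, a bound of the form $\exp\big(|x|/(\log\log|x|)^p\big)$ at infinity guarantees (U) exactly when $p>1$.

Part (a) with constant $A$ already contains [2, Theorem 4.1], on taking $\kappa(n)=\inf_{|y|\ge n}\chi(y)$. It also contains [3, Theorem 1.1], on taking $\kappa=0$ in (ii).

**Origins of the methods.** Cutting paths along level sets of a harmonic function goes back to Cranston and McConnell [9]. Related box arguments give sufficient conditions for intrinsic ultracontractivity; see [10]. The scale $\log(1/\varphi)$ is familiar from Davies and Simon [11]. The derivation of (A2) from an exponential moment follows [1, 2]. Lemma 7 was suggested by the determinant formulas associated with Wilson's loop-erasure algorithm.

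## 2. Proof of Theorem 1

Write $\sigma_n=\sigma_{D_n}$. For bounded $\varphi$, the inequality $L\varphi\ge-\theta\varphi$ is equivalent to $P_t\varphi\ge e^{-\theta t}\varphi$ for all $t$. One direction follows by differentiating at $0$. The other follows from Dynkin's formula on finite sets, non-explosion and bounded convergence.

In that case $e^{\theta t}\varphi(X_t)$ is a submartingale. By dominated convergence,

$$\varphi(x)\le\mathbb E_x[e^{\theta\sigma_n}\varphi(X_{\sigma_n})]\quad\text{whenever }\mathbb E_xe^{\theta\sigma_n}<\infty.\tag{5}$$

**Lemma 6.** *Given $L\varphi\ge-\theta\varphi$, condition* (L) *is equivalent to*

$$\mathbb E_x[e^{\lambda_n\sigma_n}h(X_{\sigma_n})]\le R^{n+1}h(x)\qquad(x\in E,\ n\ge0,\ h\in\{1,\varphi\}).\tag{M}$$

*Proof.* Under (L), Dynkin's formula on finite sets and Fatou's lemma give $\mathbb E_x[e^{\lambda_n\sigma_n}F(X_{\sigma_n})]\le F(x)$. This implies (M).

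Conversely, let $F(x)$ be the left side of (M), with $F(\partial)=h(\partial)$. Then $F\ge h$, trivially for $h=1$ and by (5) for $h=\varphi$. For $x\in D_n$, conditioning on the first jump shows that $q_x>\lambda_n$ and $(q_x-\lambda_n)F(x)=\sum_{y\ne x}q_{xy}F(y)$. That is, $LF(x)=-\lambda_nF(x)$. ∎

### 2.1 Sufficiency

Assume (M). We use the finiteness of $K$ only through the following property.

**(K)** We have $\inf_K\varphi>0$, and there are a probability $\nu$ and constants $t_0,C$ such that:

* for each $t_1\ge t_0$ there is $c>0$ with $P_t(y,\cdot)\ge c\nu$ for $y\in K$ and $t\in[t_0,t_1]$;
* $P_t1(y)\le C\,\nu P_t1$ for $y\in K$ and $t\ge0$.

For finite $K$, take $\nu=\delta_o$ and $t_0=1$. The first point follows from irreducibility. The second follows from $P_t1(o)\ge P_{t+1}1(o)\ge P_1(o,y)P_t1(y)$.

**Step 1: survival is dominated by $\varphi$.** The times $\sigma_n$ are nonincreasing in $n$, and under $\mathbb P_x$ they vanish for large $n$. Hence

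$$\{\sigma_0>t\}=\bigcup_{n\ge0}\{\sigma_{n+1}\le t<\sigma_n\}.$$

On the $n$-th event the chain is still in $D_n$ when it leaves $D_{n+1}$, so $\varphi(X_{\sigma_{n+1}})\ge e^{-n-1}$. We apply the strong Markov property at $\sigma_{n+1}$, then (M) for $(n,1)$, then (M) for $(n+1,\varphi)$:

$$\begin{aligned}\mathbb P_x(\sigma_{n+1}\le t<\sigma_n)&\le e^{n+1-\lambda_nt}\,\mathbb E_x[e^{\lambda_n\sigma_n}\varphi(X_{\sigma_{n+1}})]\\&\le e^{n+1-\lambda_nt}R^{n+1}\,\mathbb E_x[e^{\lambda_n\sigma_{n+1}}\varphi(X_{\sigma_{n+1}})]\\&\le R\,\varphi(x)\,(eR^2e^{-\delta t})^{n+1}.\end{aligned}$$

Summing over $n$ gives $\mathbb P_x(\sigma_0>t)\le R\varphi(x)$ for $t\ge t_*:=\delta^{-1}\log(2eR^2)$.

Moreover $X_{\sigma_0}\in K\cup\{\partial\}$, and (M) gives $\mathbb P_x(X_{\sigma_0}\in K)\le R\varphi(x)/\inf_K\varphi$. Therefore

$$P_t1\le C\varphi\qquad(t\ge t_*).\tag{6}$$

**Step 2: proof of (A1).** Fix $s$ with $Re^{-\delta s}\le1/2$. By (5) and (M),

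$$\varphi(x)\le e^{\theta s}\,\mathbb P_x(\sigma_0\le s,\ X_{\sigma_0}\in K)+\tfrac12\varphi(x).$$

Put $t_2=s+t_0$. The strong Markov property and (K) give $P_{t_2}(x,\cdot)\ge c\varphi(x)\nu$. Since $P_u\varphi\ge e^{-\theta u}\varphi$, it follows that

$$P_t(x,\cdot)\ge c\,e^{-\theta t}\varphi(x)\,\nu\qquad(t\ge t_2).\tag{7}$$

Together, (6) and (7) give (A1).

**Step 3: proof of (A2).** Let $S(t)=\nu P_t1$. Integrating (7) against $\nu$ gives

$$S(t)\ge S(t+t_2)\ge c\,e^{-\theta u}S(t-u)\qquad(0\le u\le t).$$

In particular $S(t)\ge ce^{-\theta t}$. Using (K) and then (M),

$$P_t1(x)\le\mathbb P_x(\sigma_0>t)+C\,\mathbb E_x[S(t-\sigma_0);\sigma_0\le t]\le C'\,\mathbb E_x[e^{\theta\sigma_0}]\,S(t)\le C'R\,S(t).$$

This is (A2), so (U) holds.

### 2.2 Necessity

Assume (U). Take $\theta$ and $\eta$ as in Section 1.2, normalised so that $\eta\le1$. Set $\varphi=\eta$ and $K=\{o\}$. Irreducibility gives $\alpha(K)>0$.

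By (U), there is $T>0$ with $P_T1_K\ge\frac12\alpha(K)P_T1$. So, for some $c_0\in(0,1)$,

$$e^{-\theta T}\eta=P_T\eta\ge P_T(\eta1_K)\ge c_0P_T1\ge c_0e^{-\theta T}\eta.\tag{8}$$

In particular, $P_T1\le C_0\eta$ for some $C_0\ge1$.

Let $Q_tf(x)=\mathbb E_x[f(X_t);t<\sigma_0]$. By (8), $Q_T\eta\le(1-c_0)e^{-\theta T}\eta$. Also $Q_t\eta\le\eta$ for all $t$. Iterating, and using $Q_t1\le C_0Q_{t-T}\eta$, we find $\gamma>0$ such that

$$\mathbb P_x(\sigma_0>t)\le C\eta(x)e^{-(\theta+\gamma)t}\qquad(t\ge T).\tag{9}$$

On $D_n$ we have $P_T1\le C_0e^{-n}$. The Markov property therefore gives

$$\mathbb P_x(\sigma_n>(k+1)T)\le C_0\eta(x)\,(C_0e^{-n})^k.$$

For $t\ge2T$, take $k=\lfloor t/T\rfloor-1\ge t/(3T)$. This yields

$$\mathbb P_x(\sigma_n>t)\le C_0\eta(x)e^{-nt/(6T)}\qquad(t\ge2T,\ n\ge2\log C_0).\tag{10}$$

Choose

$$n_1\ge\max(2,\,2\log C_0,\,12T\theta),\qquad\delta=\min\Big(\frac\gamma{n_1+2},\frac1{24T}\Big).$$

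For $n<n_1$ use (9) and $\sigma_n\le\sigma_0$. For $n\ge n_1$ use (10). In both cases,

$$\mathbb P_x(\sigma_n>t)\le C\eta(x)e^{-(\lambda_n+\delta)t}\qquad(t\ge2T),$$

with $C$ independent of $n$. Integration by parts gives

$$\mathbb E_x[e^{\lambda_n\sigma_n};\sigma_n>2T]\le C(1+\lambda_n/\delta)\,\eta(x).$$

For $h\in\{1,\eta\}$, the process $h(X_t)$ is a bounded supermartingale and $\eta\le h\le1$. Hence

$$\mathbb E_x[e^{\lambda_n\sigma_n}h(X_{\sigma_n})]\le\big(e^{2T\lambda_n}+C(1+\lambda_n/\delta)\big)h(x)\le R^{n+1}h(x)$$

for a suitable $R$. This is (M), and Theorem 1 is proved. ∎

We record two consequences of (U) for later use:

$$\text{(N1)}\quad P_T1\le Cg\ \text{ for some }T,C;\qquad\qquad\text{(N2)}\quad\sup_x\mathbb E_x[T_o\mid T_o<\infty]<\infty.$$

Indeed, $P_T1_{\{o\}}\le g$, so (8) gives both (N1) and $\eta\le Cg$. Then (9) gives

$$\mathbb E_x[T_o;T_o<\infty]\le Tg(x)+\int_T^\infty\mathbb P_x(\sigma_0>t)\,dt\le Cg(x).$$

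### 2.3 General state spaces

**Theorem 1′.** *Let $X$ be a right-continuous strong Markov process on a Polish space $E$ with an isolated cemetery point, whose filtration satisfies the usual conditions. Assume $\tau<\infty$ a.s. and $P_t1>0$ on $E$.*

*If* (K) *and* (M) *hold for a closed set $K$ and a continuous $\varphi:E\to(0,1]$ with $P_t\varphi\ge e^{-\theta t}\varphi$, then* (U) *holds. The converse is true if every $P_t1$ is continuous.*

*Proof.* Right-continuity gives $X_{\sigma_0}\in K\cup\{\partial\}$, and $\varphi(X_{\sigma_{n+1}})\ge e^{-n-1}$ on $\{\sigma_{n+1}<\sigma_n\}$. It also justifies optional stopping in (5). So Section 2.1 applies unchanged.

For the converse, $\eta$ is continuous as a uniform limit of continuous functions. Take $K=\{\eta\ge\varepsilon\}$, with $\varepsilon>0$ so small that $\alpha(K)>0$. The proof of (M) in Section 2.2 applies unchanged. The second point of (K) is (A2). The first follows from (A1), which gives $P_t(y,\cdot)\ge cP_t1(y)\nu\ge c\,\varepsilon e^{-\theta t}\nu$ for $y\in K$ and $t\ge t_0$. ∎

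## 3. Proof of Theorem 2

Let $I=\int_0^\infty dz/\Theta(z)$. Monotonicity gives $\Theta(z)\ge z/I$. Since also $\log(1/\rho)\ge1-\rho$, the last assertion of the theorem follows from the first.

We check (L) with $\varphi=g$, $\theta=q_o$ and $\delta=c/4$. Let $K$ be a finite set containing $o$, the exceptional set in (1), and $\{cZ<4(\theta+\delta)\}$. On $D_n$ we have $Z\ge n$, so

$$q_x\ge q_x(1-\rho(x))\ge cZ(x)\ge2\lambda_n.\tag{11}$$

Define the concave function

$$f(z)=\int_0^z\min\big(1,\,2\lambda_n/\Theta(u)\big)\,du.$$

For $h\in\{1,g\}$, put $F=h\exp f(\log(H/h))$ where $h>0$, and $F=0$ elsewhere. Then $h\le F\le e^{2I\lambda_n}h$, which is a bound of the required form.

Fix $x\in D_n$. Let $z=\log(H(x)/h(x))\le Z(x)$ and $s=\min(1,2\lambda_n/\Theta(z))$. Concavity gives $f(z')\le f(z)+s(z'-z)$ for all $z'\geq0$. So, whenever $h(y)>0$,

$$\frac{F(y)}{F(x)}\le\Big(\frac{h(y)}{h(x)}\Big)^{1-s}\Big(\frac{H(y)}{H(x)}\Big)^s.$$

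Average this with weights $q_{xy}/q_x$. Since $Lh(x)=0$, Hölder's inequality gives

$$LF(x)\le-q_x\big(1-\rho(x)^s\big)F(x).$$

If $s=1$, then (11) gives $LF(x)\le-\lambda_nF(x)$.

If $s<1$, then $s\,q_x\log(1/\rho(x))\ge2\lambda_n$ by (1). The inequality $1-e^{-u}\ge\frac12\min(1,u)$ and (11) give $q_x(1-\rho(x)^s)\ge\lambda_n$. So (L) holds in both cases. ∎

## 4. Finite trace and dimension one

### 4.1 Proof of Theorem 3

The next lemma turns a spectral bound into a moment bound that is uniform in the starting point. It does not require reversibility.

**Lemma 7.** *Let $D\subset E\setminus\{o\}$ be nonempty, with $\Gamma_D:=\sum_{x\in D}G(x,x)<\infty$. Then $\Lambda(D)\ge1/\Gamma_D$. Moreover, for $0\le\lambda\le\Lambda(D)/2$, any $h\ge0$ on $\bar E$ and any $x\in E$,*

$$\mathbb E_x[e^{\lambda\sigma_D}h(X_{\sigma_D})]\le e^{4\lambda\Gamma_D}\,\mathbb E_x[h(X_{\sigma_D})].$$

*Proof.* Let $B\subset D$ be finite, and let $\zeta_j$ be the eigenvalues of $M_B$, with multiplicity. Put

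$$G_B^\lambda(x,y)=\mathbb E_x\int_0^{\sigma_B}e^{\lambda t}1_{X_t=y}\,dt=(M_B-\lambda)^{-1}(x,y).$$

All $\zeta_j$ have positive real part, and $\Lambda(B)$ is one of them. Hence

$$1/\Lambda(B)\le\sum_j\operatorname{Re}(1/\zeta_j)=\operatorname{tr}G_B^0\le\Gamma_D,$$

which proves the first claim.

For $0\le\lambda\le\Lambda(D)/2$ we have $|\zeta_j-\lambda|\ge|\zeta_j|/2$. Therefore

$$\operatorname{tr}G_B^\lambda=\sum_j\frac{\operatorname{Re}\zeta_j-\lambda}{|\zeta_j-\lambda|^2}\le4\sum_j\operatorname{Re}(1/\zeta_j)\le4\Gamma_D.$$

Let $u=\mathbb E_x[e^{\lambda T_z};T_z<\sigma_B]$. The strong Markov property gives $G_B^\lambda(x,z)=uG_B^\lambda(z,z)$ and $G_B^\lambda(x,y)\ge uG_B^\lambda(z,y)$. Consequently,

$$\partial_\lambda G_B^\lambda(x,y)=\sum_{z\in B}G_B^\lambda(x,z)G_B^\lambda(z,y)\le G_B^\lambda(x,y)\operatorname{tr}G_B^\lambda\le4\Gamma_D\,G_B^\lambda(x,y).$$

Thus $G_B^\lambda\le e^{4\lambda\Gamma_D}G_B^0$ entrywise. Letting $B\uparrow D$ gives the same inequality for $D$.

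For $x\in D$, the second claim now follows from the identity

$$\mathbb E_x[e^{\lambda\sigma_D}h(X_{\sigma_D})]=\sum_{y\in D}G_D^\lambda(x,y)\sum_{z\in\bar E\setminus D}q_{yz}h(z).$$

For $x\notin D$ it is trivial. ∎

**Proof of (a).** Suppose that (S) holds, and let $c>0$ be a lower bound for the infimum. Take $\varphi=g$, $\theta=q_o$ and $\delta=c/4$.

Since $\Gamma<\infty$, Lemma 7 provides a finite $K\ni o$ with $\Lambda(E\setminus K)\ge4(\theta+\delta)$. Also $\Lambda(D_n)\ge4\delta n$, so $\lambda_n\le\Lambda(D_n)/2$ for every $n$. For $h\in\{1,g\}$ we have $\mathbb E_xh(X_{\sigma_n})=h(x)$. Lemma 7 therefore gives (M), and (U) follows.

Conversely, assume (U). For finite $B\subset\{g\le e^{-u}\}$, (N1) gives

$$e^{-T\Lambda(B)}\le\|e^{-TM_B}\|_{\infty\to\infty}\le Ce^{-u}.$$

This proves (S) for large $u$. For bounded $u$, use $\Lambda(B)\ge1/\Gamma$.

**Proof of (b).** By (a), it suffices to show that (U) implies $\Gamma<\infty$.

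Let $2\le z\le N$. A path from $N$ to $1$ must visit $z$. Hence $g(N)=\mathbb P_N(T_z<\infty)g(z)$ and $G(N,z)=\mathbb P_N(T_z<\infty)G(z,z)$. It follows that

$$\mathbb E_N[T_1;T_1<\infty]=\sum_{z\ge2}G(N,z)g(z)\ge g(N)\sum_{z=2}^NG(z,z).$$

Now apply (N2) and let $N\to\infty$. ∎

### 4.2 Proof of Corollary 4

The function $g$ is nonincreasing, so (S) says that

$$\Lambda([n,\infty))\ge c\log(1/g(n))\qquad(n\ge2).\tag{12}$$

Conditioned on $T_1<\infty$, the chain has birth rate $1/(m_ks_{k+1})$ and death rate $1/(m_ks_k)$ at $k\ge2$, until time $T_1$. It hits $1$ a.s., so $\sum s_k=\infty$. This conditioning conjugates the generator by $g$, which changes neither $G(k,k)$ nor $\Lambda$.

The standard formulas for a chain without killing therefore give

$$G(k,k)=m_k\sum_{j=2}^ks_j,\qquad\Lambda([n,\infty))=\inf_f\frac{\sum_{j\ge n}(f_j-f_{j-1})^2/s_j}{\sum_{j\ge n}m_jf_j^2},$$

where $f\neq0$ has finite support in $[n,\infty)$.

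The discrete Hardy inequality [12] gives

$$B_n\le\frac1{\Lambda([n,\infty))}\le4B_n,\qquad B_n=\sup_{k\ge n}\Big(\sum_{j=n}^ks_j\Big)\Big(\sum_{j\ge k}m_j\Big).$$

The lower bound there uses eventually constant test functions. These can be cut off at arbitrarily small cost because $\sum s_k=\infty$, so the restriction to finite support is harmless. Theorem 3(b) now gives (2).

Next suppose that $b_k\le\omega d_k$ for $k\ge k_0\ge2$, with $0<\omega<1$. Then $q_k\asymp a_k+d_k$. Put $p_k=g(k)/g(k-1)$. The equation $Lg(k)=0$ reads

$$\frac1{p_k}=1+\frac{a_k}{d_k}+\frac{b_k}{d_k}(1-p_{k+1}).$$

With $\ell_k=\log(1/p_k)$ and $v_k=\log(1+a_k/d_k)$, this gives

$$v_k\le\ell_k\le v_k+(b_k/d_k)\min(1,\ell_{k+1}).$$

Summing, and absorbing the terms $\omega\ell_k$ into the left side, we get

$$\sum_{k=2}^nv_k\le\log\frac1{g(n)}\le C+C\sum_{k=2}^nv_k.\tag{13}$$

The formula for $G(k,k)$ and the monotonicity of $g$ give

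$$\frac1{q_k}\le G(k,k)\le\frac{p_k}{d_k}\sum_{j=2}^k\prod_{i=j}^{k-1}\frac{b_i}{d_i}\le\frac C{a_k+d_k}.$$

So $\Gamma<\infty$ is equivalent to the first condition in (3), and then $q_k\to\infty$.

The function $V(k)=\omega^{-k/2}$, with $V(\partial)=0$, satisfies

$$LV(k)\le-\Big(1-\frac{2\sqrt\omega}{1+\omega}\Big)q_kV(k)\qquad(k\ge k_0).$$

Hence $c\inf_{k\ge n}q_k\le\Lambda([n,\infty))\le q_n$ for $n\ge k_0$. Since $\log(1/g(n))$ is nondecreasing, (12) is equivalent to $\log(1/g(n))=O(q_n)$. With (13), this proves (3).

Finally, (4) follows from $|\log(1+a_k/d_k)-\log(1+a_k)|\le|\log d_k|$. ∎

### 4.3 A logistic chain outside the scope of [2]

Take the logistic chain with $a_k=e^k$ for odd $k$ and $a_k=0$ for even $k$. It satisfies (U) by (4). We show that no pair $(V,W)$ satisfies the criterion of [2].

Suppose such a pair exists, and let $\mu_s=\mathbb P_x(X_s\in\cdot\mid s<\tau)$. By [2, Proposition 2.2], $\mu_t(V)-V(x)$ is the integral over $[0,t]$ of $\mu_s(LV)-\mu_s(V)\mu_s(L1_E)$. Hence

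$$B\int_0^t\mu_s(W)\,ds\le\|V\|_\infty+At.$$

So for each $t>0$ there is a finite set $K_t$ such that, for every $x$, some $s\le t$ has $\mu_s(K_t)\ge1/2$. This gives $P_t1\le2g/\min_{K_t}g$ for every $t>0$.

But for large even $n$ we have $P_t1(n)\ge e^{-Ctn^2}$, while (13) gives $g(n)\le e^{-n^2/5}$. For small $t$ this is a contradiction.

## 5. Proof of Theorem 5

Take $o=(1,\dots,1)$, and call $|x|$ the *level* of $x$.

### 5.1 Sufficiency

Set $H(\partial)=1$. For $|x|=n$, put

* $H(x)=\sqrt{n!}$ and $j_n=\log n$ in case (i);
* $H(x)=\omega^{-n/2}$ and $j_n=1$ in case (ii).

For large $n$, we have $\rho(x)\le Cn^{-1/2}$ in case (i) and $\rho(x)\le2\sqrt\omega/(1+\omega)<1$ in case (ii). Let $w_n=n^2+\kappa(n)$. In both cases, for large $n$,

$$q_x(1-\rho(x))\ge cw_n,\qquad q_x\log(1/\rho(x))\ge cw_nj_n.\tag{14}$$

At a large level $n$, the next jump is downward with probability

$$d(x)/q_x\ge c\,e^{-A(n)}\big(1+\kappa(n)/n^2\big)^{-1}.$$

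We bound $g$ from below by descending directly to a fixed finite set and then using irreducibility. This gives

$$Z(x)\le z_n:=C+\sum_{k=2}^ny_k,\qquad y_k=A(k)+\log\big(1+\kappa(k)/k^2\big)+Cj_k.$$

In both cases $A(n)=O(n)$; in case (ii) this follows from monotonicity and summability. Also $\sum_{k=2}^n\kappa(k)/k^2\le\kappa(n)$. Thus $z_n=O(w_n)$, and the first inequality of (1) holds.

With $c$ as in (14), define $\Theta=cw_kj_k$ on $(z_{k-1},z_k]$ for $k\ge3$, and $\Theta=cw_2j_2$ on $[0,z_2]$. This function is nondecreasing, and (14) gives the second inequality of (1).

Since $\log(1+\kappa(k)/k^2)\le w_k/k^2$,

$$\int_{z_2}^\infty\frac{dz}{\Theta(z)}=\sum_{k\ge3}\frac{y_k}{cw_kj_k}\le C\sum_{k\ge3}\Big(\frac{A(k)}{k^2j_k}+\frac1{k^2}\Big)<\infty.$$

Theorem 2 now proves (a).

Sufficiency in (b) follows from (4) when $r=1$. When $r\ge2$, it follows from (a)(i) with $\kappa=0$, because $a(x)=\chi(x)+O(|x|)$.

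### 5.2 Necessity of $A(n)=O(n)$

Suppose that $A(n)/n$ is unbounded. Choose $n_j>r$ with $A(n_j)/n_j\to\infty$ and $n_{j+1}>2n_j$. Set $\chi=e^{A(n_j)}$ on the levels in $[n_j,2n_j)$, and $\chi=0$ elsewhere.

Let $|x|=2n_j$. Then $P_T1(x)\ge e^{-Tq_x}\ge e^{-CTn_j^2}$. To reach $o$, the chain must survive a jump from each level in $[n_j,2n_j)$. So

$$g(x)\le\big(Cn_j^2e^{-A(n_j)}\big)^{n_j}.$$

As $j\to\infty$, these bounds contradict (N1) for every $T$. Hence (U) fails.

### 5.3 Necessity of the series condition when $r\ge2$

Suppose that $A(n)=O(n)$ and that the series in (T) diverges. We construct catastrophe rates that force the conditioned chain to follow a long winding route, contradicting (N2).

**Construction.** Let $\mathcal N$ be the set of integers $N=8^j\ge N_0$ with $A(N)\ge\sqrt N$, where $N_0$ is large. By monotonicity of $A$,

$$\sum_{N\in\mathcal N}\frac{A(N)}{N\log N}=\infty,\tag{15}$$

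since the discarded powers of $8$ contribute a finite sum.

Put $\ell_N=\lfloor A(N)/(200\log N)\rfloor$. For $N_0$ large and $N\in\mathcal N$,

$$A(N)/(400\log N)\le\ell_N\le N/2.$$

The *$N$-maze* has *walls* at the levels $N+3i$, for $0\le i\le N$. The *door* of wall $i$ is the point of that level with

* $x_1=1$ if $i$ is even, and $x_1=1+\ell_N$ if $i$ is odd;
* $x_3=\dots=x_r=1$.

The other points of these walls are *blocked*, and we set $\chi=e^{A(N)}$ there. All points not blocked in any maze are *free*, and have $\chi=0$. Different mazes occupy disjoint ranges of levels, and $\chi(x)\le e^{A(|x|)}$.

Fix $N\in\mathcal N$ and a point $y$ of level $5N$.

**Step 1: a lower bound on $g(y)$.** Call the two jumps $x\to x-e_i\to x-e_i+e_j$ a *lateral move*. We build a path of free points from $y$ to $o$.

First use at most $5N$ lateral moves to reach the line $\{x_i=1\text{ for all }i\ne2\}$. Then descend along this line, which contains the top and bottom doors of every maze. Inside an $N'$-maze, pass from one door to the next by one step $-e_2$, then $\ell_{N'}$ lateral moves, then two steps $-e_2$.

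Consecutive terms of the sequence $8^j/j$ have ratio at least $4$. So the length of the path is at most

$$15N+\sum_{N'\in\mathcal N,\ N'\le N}2N'\ell_{N'}\le15N+\frac{NA(N)}{75\log N}.$$

Each jump of the path has probability at least $cN^{-2}\ge N^{-3}$. Since $A(N)\ge\sqrt N$ and $N_0$ is large,

$$g(y)\ge\exp\big(-45N\log N-NA(N)/25\big)\ge e^{-NA(N)/16}.\tag{16}$$

**Step 2: most walls are crossed at their doors.** A jump from a blocked point of the $N$-maze avoids $\partial$ with probability at most $CN^2e^{-A(N)}\le e^{-A(N)/2}$. By the strong Markov property, the probability of surviving at least $N/4$ such jumps is at most $e^{-NA(N)/8}$.

By (16), this event has probability at most $1/2$ under $\mathbb P_y(\cdot\mid T_o<\infty)$. On its complement, fewer than $N/4$ walls of the $N$-maze are visited away from their doors before $T_o$. So at least $N/2$ of the $N$ pairs of consecutive walls are visited only at their doors.

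**Step 3: the time spent in the maze.** For each such pair, consider the part of the path between the first visit to the lower wall and the last preceding visit to the upper wall. It stays between the two walls, visits only free points, and changes $x_1$ by $\ell_N$. These parts are disjoint for different pairs.

So, with conditional probability at least $1/2$, the chain makes at least $N\ell_N/2$ jumps before $T_o$ from free points with levels in $[N,4N]$.

The event $\{T_o<\infty\}$ depends only on the jump chain. Given the jump chain, each of the corresponding holding times has mean $1/q_x\ge cN^{-2}$. The conditional expected time spent at levels in $[N,4N]$ before $T_o$ is therefore at least

$$c\,\frac{\ell_N}N\ge c'\frac{A(N)}{N\log N},$$

with $c'$ independent of $N$ and $y$.

**Conclusion.** The conditioned chain is strong Markov up to time $T_o$. Started from $x$, it visits every level $5N\le|x|$ before $T_o$. Summing over the disjoint mazes gives

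$$\mathbb E_x[T_o\mid T_o<\infty]\ge c'\sum_{N\in\mathcal N,\ 5N\le|x|}\frac{A(N)}{N\log N}.$$

By (15), the right side is unbounded in $x$. So (N2) fails, and hence (U) fails. ∎
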